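# Strong cliques in locally bull-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is CIS if each of its maximal cliques meets each of its maximal stable sets. Chiarelli, Martínez-Barona, Milanič, Monnot, and Muršič determined the diamond-free CIS graphs. We extend their theorem to graphs in which no neighborhood contains an induced bull, a class containing all diamond-free, claw-free, $K_4$-free, dart-free, and gem-free graphs. Such a graph is CIS exactly when it can be built from a clique simplicial graph by inserting copies of $K_2$ and $L(K_{n,n})$, where insertion is a generalization of substitution.

We deduce an explicit list of the dart-free CIS graphs and a polynomial-time test for the CIS property in locally bull-free graphs. We also show that the class of all CIS graphs does not have the Erdős–Hajnal property, which answers a question of Alcón, Gutierrez, and Milanič.

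## 1 Introduction

**Background and motivation.** A clique is *strong* if it meets every inclusion-maximal stable set, and a graph is *CIS* if all its maximal cliques are strong (see [3]). The simplest strong cliques are the *simplicial* ones, those equal to the closed neighborhood of a vertex. A graph whose maximal cliques are all simplicial is *clique simplicial*.

Tao, Yang, and Zang [10] recently proved that recognizing CIS graphs is co-NP-complete. Efficiently testable descriptions can therefore be expected only in restricted classes. Several are known.

- Chiarelli et al. [5] proved that the connected diamond-free CIS graphs are the clique simplicial ones, the complete bipartite graphs, and the line graphs $L(K_{n,n})$.
- Alcón, Gutierrez, and Milanič [1] determined the claw-free CIS graphs, following work on line graphs in [4].
- A $C_4$-free graph is CIS exactly when it is clique simplicial [9].
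- If neither a graph nor its complement has an induced 3-sun, then the graph is CIS exactly when every induced $P_4$ extends to an induced bull [7, 3].

The *bull* is a triangle with pendant edges at two different vertices. We call a graph *locally bull-free* if no neighborhood contains an induced bull. Equivalently, it is $B^+$-free, where $B^+$ is the bull with a universal vertex added. The *gem* and the *dart* arise in the same way from $P_4$ and $P_3+K_1$, respectively. The diamond, the claw, $K_4$, the gem, and the dart are all induced subgraphs of $B^+$, so excluding any one of them gives a proper subclass of the locally bull-free graphs.

**Our contributions.** In a diamond-free CIS graph, the exceptional graphs occur only as whole components. In the larger class they can be attached to the rest of the graph and to one another. The following operation describes how.

Let $G'$ be a graph and let $M\subseteq V(G')$ be nonempty. An *anchor* of $M$ is a vertex of $M$ with no neighbor outside $M$. The set $M$ is *anchored* if every maximal clique of $G'[M]$ contains an anchor. Let $H$ be a graph, and let $(M_h)_{h\in V(H)}$ be pairwise disjoint anchored sets of $G'$, called *cells*, such that

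- no edge of $G'$ joins two different cells, and
- if $gh\in E(H)$, then no vertex of $G'$ has neighbors in both $M_g$ and $M_h$.

To *insert* $H$ into $G'$ is to add all edges between $M_g$ and $M_h$ for every $gh\in E(H)$. When the cells cover $V(G')$, this is the usual substitution of the graphs $G'[M_h]$ into $H$.

**Theorem 1.** *A locally bull-free graph is CIS if and only if it can be obtained from a clique simplicial graph by a (possibly empty) sequence of insertions of $K_2$ and of graphs $L(K_{n,n})$ with $n\ge3$.*

For dart-free graphs, which include both the diamond-free and the claw-free graphs, the construction reduces to a list. The main theorem of [5] is a special case.

**Theorem 2.** *A connected dart-free graph is CIS if and only if it is clique simplicial, or it is obtained by substituting complete graphs for the vertices of a complete multipartite graph or of $L(K_{n,n})$, $n\ge3$. Every dart-free CIS graph $G$ satisfies $\alpha(G)\,\omega(G)\ge|V(G)|$.*

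A locally bull-free graph may have exponentially many maximal cliques. Nevertheless, the proof of Theorem 1 yields an efficient algorithm.

**Theorem 3.** *Whether a locally bull-free graph $G=(V,E)$ is CIS can be decided in time $O(|V|^3|E|)$.*

Alcón et al. [1] asked whether, for some $\varepsilon>0$, every CIS graph $G$ has a clique or a stable set of size at least $|V(G)|^\varepsilon$. The question is repeated in [5]. The answer is negative.

**Theorem 4.** *For every $\varepsilon>0$ there are arbitrarily large CIS graphs $G$ with $\max\{\alpha(G),\omega(G)\}<|V(G)|^\varepsilon$.*

Two ideas in the proof of Theorem 1 come from [5]: greedily building a stable set around a smallest offending clique, and using perfect matchings to control attachments to $L(K_{n,n})$. That argument relies on a vertex having at most one neighbor in any maximal clique not containing it. This fails here, and we work instead with partitions of maximal cliques into neighborhoods of outside vertices.

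## 2 Preliminaries

Graphs are finite and simple. We write $\alpha$ and $\omega$ for the stability and clique numbers. Let $X$ and $Z$ be disjoint vertex sets. Then $Z$ is *complete* to $X$ if all edges between them are present, and *anticomplete* to $X$ if none is. It *dominates* $X$ if each vertex of $X$ has a neighbor in $Z$.

A maximal clique fails to be strong exactly when some stable set dominates it. We use this throughout, often in the following form.

**Fact 5.** *In a CIS graph, two vertices that together dominate a maximal clique are adjacent.*

Clique simplicial graphs are CIS. So is $L(K_{n,n})$, since all maximal matchings of $K_{n,n}$ are perfect. Every $P_4$-free graph is perfect and CIS, and if it has at least two vertices, then it or its complement is disconnected [6].

A graph is gem-free exactly when all its neighborhoods are $P_4$-free. The claw-free case of the next lemma is [1, Lemma 4.1].

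**Lemma 6.** *Every locally bull-free CIS graph is gem-free.*

*Proof.* Suppose that $(a,b,c,d)$ is an induced path in $N(v)$. A maximal clique containing $\{v,b,c\}$ and a maximal stable set containing $\{a,d\}$ share a vertex $w$. It is none of these five vertices, and $\{a,b,c,d,w\}$ induces a bull in $N(v)$. ∎

Let $C$ be a maximal clique. For $x\notin C$, put $T_C(x)=N(x)\cap C$, a proper subset of $C$. The nonempty sets of this form are the *traces* on $C$. For a trace $P$, put
$$A_C(P)=\{x\notin C: T_C(x)=P\}.$$
A *division* of $C$ is a partition of $C$ into at least three traces.

**Lemma 7.** *Let $C$ be a maximal clique of a gem-free graph, and let $x,y\notin C$ be distinct vertices whose traces $X,Y$ intersect.*

1. *If $x$ and $y$ are non-adjacent, then $X$ and $Y$ are nested.*
2. *If $x$ and $y$ are adjacent, then $X=Y$ or $X\cup Y=C$.*

*Proof.* Let $v\in X\cap Y$. If (1) fails, take $a\in X\setminus Y$ and $b\in Y\setminus X$. Then $(x,a,b,y)$ is an induced path in $N(v)$. If (2) fails, then by symmetry there are $b\in Y\setminus X$ and $d\in C\setminus(X\cup Y)$. Then $(x,y,b,d)$ is an induced path in $N(v)$. ∎

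**Corollary 8.** *Let $C$ be a maximal clique of a gem-free graph $G$.*

1. *Any two traces on $C$ are disjoint, are nested, or have union $C$.*
2. *If $S$ is a minimal stable set dominating $C$, then the traces of its vertices partition $C$ into $|S|\ge2$ parts.*
3. *If a family of traces has union $X\ne C$, then its maximal members partition $X$.*
4. *If $P$ is a trace on $C$ and $B$ is a maximal clique of $G[A_C(P)]$, then $P\cup B$ is a maximal clique of $G$. Every vertex of $C\setminus P$ has trace $P$ on it.*

*Proof.* Parts (1)–(3) are immediate from Lemma 7. For (4), note that $C\setminus P$ is anticomplete to $B$. Hence a vertex $z$ complete to $P\cup B$ would lie outside $C$. Lemma 7(2), applied to $z$ and a vertex of $B$, would give $z\in A_C(P)$, contrary to the maximality of $B$. ∎

## 3 A characterization of locally bull-free CIS graphs

We begin with sufficiency, which needs no forbidden subgraph. In an insertion of $H$, we call $M_g$ and $M_h$ *adjacent cells* if $gh\in E(H)$, and we call the added edges *new*.

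**Lemma 9.** *If $G$ is obtained by inserting a CIS graph $H$ into a CIS graph $G'$, then $G$ is CIS.*

*Proof.* Let $Q$ be the union of the cells. Suppose that a stable set $S$ of $G$ dominates a maximal clique $C$ of $G$.

Assume first that $C\subseteq Q$. The cells meeting $C$ correspond to a maximal clique of $H$, and those meeting $S$ to a stable set of $H$. Extend the latter to a maximal stable set, and let $h$ be its vertex in the former. The set $C\cap M_h$ is a maximal clique of $G'[M_h]$. It contains an anchor, so it is a maximal clique of $G'$. Since $S$ meets no cell adjacent to $M_h$, it dominates $C\cap M_h$ in $G'$, a contradiction.

Now let $x\in C\setminus Q$. As $x$ does not have neighbors in two adjacent cells, $C$ meets at most one cell and is a maximal clique of $G'$. Hence $S$ does not dominate $C$ in $G'$. So $C$ meets a cell $M_h$ and $S$ meets an adjacent cell, which forces $S\cap M_h=\emptyset$. Let $w$ be an anchor in a maximal clique of $G'[M_h]$ containing $C\cap M_h$. Since $w$ is not adjacent to $x$, we have $w\notin C$. Thus $S\cup\{w\}$ is a stable set of $G'$ dominating $C$ in $G'$, a contradiction. ∎

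*In statements 10–14, $G$ is a gem-free CIS graph.*

A *grid* of order $n\ge3$ is an array $(M_{rs})_{1\le r,s\le n}$ of disjoint nonempty vertex sets, again called cells, such that two distinct cells are complete to each other if they lie in a common *line* (row or column), and anticomplete otherwise. A vertex in no cell is *external*. A *cell clique* is a maximal clique of the subgraph induced by a cell. A *line clique* is a union of $n$ cell cliques, one from each cell of a line.

A grid is *full* if some line clique is a maximal clique of $G$, and no external vertex can be added to a cell so that the array remains a grid.

**Lemma 10.** *Every full grid has the following properties.*

1. *Every line clique is a maximal clique of $G$.*
2. *No external vertex is complete to a cell clique.*
3. *No external vertex has neighbors in two cells of one line.*

*Proof.* We first make two observations about an external vertex $x$. The *cross* of a cell is the union of the other $2n-2$ cells in its row and column.

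(a) *The vertex $x$ is not complete to the cross of a cell.*

Suppose it is complete to the cross of $M_{11}$. Since $x$ cannot be added to $M_{11}$, it has a neighbor $y\in M_{rs}$ with $r,s\ge2$. Choose $t\notin\{1,s\}$ and vertices $a\in M_{1t}$, $b\in M_{1s}$, $c\in M_{r1}$. Then $(a,b,y,c)$ is an induced path in $N(x)$, a contradiction.

(b) *The vertex $x$ does not have neighbors $w\in M_{rs}$, $y\in M_{rs'}$, $z\in M_{r's}$ with $r\ne r'$ and $s\ne s'$.*

Suppose it does. Every $y'\in M_{rt}$ with $t\notin\{s,s'\}$ is adjacent to $x$, as otherwise $(y',y,x,z)$ is an induced path in $N(w)$. Repeating this with such a $y'$ in place of $y$ shows that $x$ is also complete to $M_{rs'}$. By symmetry between rows and columns, $x$ is complete to the cross of $M_{rs}$, contrary to (a).

To prove (1), let $C$ be a line clique that is maximal in $G$, say in row 1. Let $L$ be a line clique in a column, say column 1, sharing a cell clique with $C$. Suppose that some vertex $x$ is complete to $L$. Then $x$ is external, and by (b) it has no neighbor in columns $2,\dots,n$. So $x$ and one vertex from each of $M_{22},\dots,M_{nn}$ form a stable set dominating $C$, a contradiction. Hence $L$ is maximal in $G$.

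The same argument passes from columns to rows. Any two line cliques in different rows share cell cliques with a common column clique. Two in the same row can be linked through another row, and every column clique shares a cell clique with a row clique. This proves (1), and gives a third observation.

(c) *An external vertex $x$ is not complete to $n-1$ cells of a line.*

Suppose it is complete to $M_{12},\dots,M_{1n}$. Together with any vertex of $M_{r1}$, $r\ge2$, it dominates a line clique of row 1. By Fact 5, $x$ is complete to the cross of $M_{11}$, contrary to (a).

For (2), suppose that an external vertex $x$ is complete to a cell clique $K\subseteq M_{11}$. Form a bipartite graph on rows $2,\dots,n$ and columns $2,\dots,n$, joining $r$ to $s$ if $x$ has a non-neighbor in $M_{rs}$. A perfect matching would give $n-1$ vertices that, with $x$, form a stable set dominating a line clique of row 1 containing $K$. So there is no perfect matching. By Hall's theorem, $x$ is complete to all cells of an $a\times(n-a)$ subarray, for some $1\le a\le n-1$. By (b), $a=1$ or $n-a=1$, contrary to (c).

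For (3), suppose that an external vertex $x$ has neighbors in two cell cliques $K_1,K_2$ of a line clique $C$. The set $K_1$ is a trace on $C$. It meets $T_C(x)$, and by (2) the two are not nested. Corollary 8(1) gives $K_2\subseteq T_C(x)$, contrary to (2). ∎

Let $C=K_1\cup\dots\cup K_n$ be a line clique of a full grid, with $K_s\subseteq M_{1s}$. By Lemma 10, for $x\notin C$,

$$
\begin{cases}
T_C(x)\subsetneq K_s\text{ for some }s & \text{if $x$ is external},\\
T_C(x)=K_s & \text{if } x\in M_{rs},\ r\ge2,\\
T_C(x)\supseteq C\setminus K_s & \text{if } x\in M_{1s}.
\end{cases}\tag{$*$}
$$

In particular, $\{K_1,\dots,K_n\}$ is a division of $C$. A division is *regular* if it arises from a full grid in this way, and *irregular* otherwise.

**Lemma 11.** *Let $C$ be a maximal clique of $G$.*

1. *If a division $\mathcal D$ of $C$ shares a part with a regular division $\mathcal D'$ of $C$, then $\mathcal D$ refines $\mathcal D'$. Hence $\mathcal D$ is irregular unless $\mathcal D=\mathcal D'$.*
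2. *Let $P$ be a trace on $C$ and $B$ a maximal clique of $G[A_C(P)]$. If $P$ is a part of a regular division of $P\cup B$, then it is a part of a regular division of $C$.*
3. *If a set $Z$ of external vertices dominates a cell clique of a full grid of order $n$, then some maximal clique has an irregular division with at most $|Z|+n-1$ parts.*

*Proof.* (1) Let $\mathcal D'=\{K_1,\dots,K_n\}$, with $K_1\in\mathcal D$. Every other part of $\mathcal D$ is a proper subset of $C\setminus K_1$, so it contains no set $C\setminus K_s$. By $(*)$, it lies in some $K_s$. If $\mathcal D$ is also regular, each division refines the other.

(2) Let $P\cup B$ be a line clique in column 1 of a full grid, with $P$ its cell clique in $M_{11}$. Every vertex of $C\setminus P$ has trace $P$ on $P\cup B$. By the column version of $(*)$, it lies in $M_{12}\cup\dots\cup M_{1n}$. Being a maximal clique, $C$ is therefore a line clique of row 1, with $C\cap M_{11}=P$.

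(3) Extend the cell clique $K_1$ to a line clique $K_1\cup\dots\cup K_n$. By $(*)$ and Corollary 8(3), the traces of some vertices of $Z$ partition $K_1$ into at least two parts. Adding $K_2,\dots,K_n$ gives a division, which is irregular by (1). ∎

The next proposition is the main step.

**Proposition 12.** *Every division of a maximal clique of $G$ is regular.*

*Proof.* Suppose not. Over all maximal cliques, choose an irregular division $\mathcal D=\{P_1,\dots,P_k\}$ with $k$ minimum, and let $C$ be its union. Put $A_i=A_C(P_i)$, fix a maximal clique $B_i$ of $G[A_i]$, and put $C_i=P_i\cup B_i$. By Corollary 8(4), $C_i$ is a maximal clique and $P_i$ is a trace on it.

A *selection* is a stable subset of $A_1\cup\dots\cup A_k$ with at most one vertex in each $A_i$. It *covers* $i$ if it meets $A_i$. Since $C$ is strong, no selection covers all indices. Call $i$ *special* if $P_i$ is a part of a regular division of $C$.

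*Claim 1. If $i$ is not special, then no set $Z\subseteq\bigcup_{j\ne i}A_j$ with $|Z|\le k-2$ dominates $B_i$.*

Suppose that $Z$ does. It is anticomplete to $P_i$, so by Corollary 8(3) its maximal traces on $C_i$ partition $B_i$. No vertex $z\in A_j$, $j\neq i$, is complete to $B_i$: otherwise $z$ and a vertex of $P_\ell$, $\ell\notin\{i,j\}$, would be non-adjacent and dominate $C_i$. So these traces and $P_i$ form a division of $C_i$ with fewer than $k$ parts. It is regular by the choice of $k$, and Lemma 11(2) shows that $i$ is special. This proves the claim.

*Claim 2. If $i$ is special and $S$ is a selection, then some selection covers $i$ and all indices covered by $S$.*

Take a full grid of order $n$ with $C=K_1\cup\dots\cup K_n$, $K_s\subseteq M_{1s}$, such that $P_i$ is one of the $K_s$. By Lemma 11(1), $\mathcal D$ properly refines $\{K_1,\dots,K_n\}$. Say that $K_1$ is split into $m\ge2$ parts.

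By Lemma 11(3) and the choice of $k$, at least $k-n+1$ external vertices are needed to dominate any cell clique. By $(*)$, the parts inside $K_1$ are traces of external vertices only. Hence $m\ge k-n+1$. At least $n-1$ parts lie outside $K_1$, so $m=k-n+1$ and the remaining parts are exactly $K_2,\dots,K_n$. One of these is $P_i$.

Let $Z$ consist of the vertices of $S$ whose traces lie in $K_1$. They are external, and $|Z|\le k-n+1$. Call a cell $M_{rs}$ with $r,s\ge2$ *blocked* if $Z$ dominates it. By the lower bound above, if a cell is blocked, then $Z$ is nonempty and every vertex of $Z$ has a neighbor in that cell. By Lemma 10(3), no two blocked cells lie in one line.

Thus there is a permutation $\sigma$ of $\{2,\dots,n\}$ such that all blocked cells have the form $M_{\sigma(s),s}$. Since $n-1\ge2$, composing $\sigma$ with a cyclic shift gives a permutation $\pi$ such that no $M_{\pi(s),s}$ is blocked. From each of these cells choose a vertex with no neighbor in $Z$. The chosen vertices are pairwise non-adjacent and have traces $K_2,\dots,K_n$. With $Z$ they form the required selection, proving the claim.

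If some index is special, at most $k-1$ indices are not. Claim 1 lets us cover these greedily, and repeated use of Claim 2 then covers all indices. So no index is special.

Fix $i$. By Claim 1, any selection inside $\bigcup_{j\ne i}B_j$ extends greedily, inside the same set, to one covering all indices except $i$. The extension dominates $B_i$, since it cannot be extended further. By Claim 1, no proper subset of it dominates $B_i$. For distinct $i,j,\ell$ we obtain:

- (i) Every vertex of $B_j$ has a neighbor in $B_i$.
- (ii) If $x\in B_j$ and $y\in B_\ell$ have a common neighbor in $B_i$, then they are adjacent.

Indeed, a vertex violating (i) would be redundant in an extension containing it. If (ii) failed, then $x$ and $y$ would have nested traces on $C_i$ by Lemma 7(1), and one of them would be redundant in an extension of $\{x,y\}$.

The maximal traces on $C_1$ of vertices of $B_2\cup\dots\cup B_k$ partition $B_1$. By Claim 1 there are at least $k-1$ of them. Choose $x_{21},\dots,x_{k1}$ from different ones. No vertex of $B_2\cup\dots\cup B_k$ is adjacent to two of these vertices. For $2\le r,s\le k$, use (i) to choose a neighbor $x_{rs}\in B_s$ of $x_{r1}$.

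The vertices $x_{rs}$ are distinct. Those with the same second index lie in a clique, and those with the same first index are adjacent, by their choice and (ii). There are no other edges among them. This is clear when one second index is 1. Otherwise, an edge $x_{rs}x_{r's'}$ with $r\ne r'$ and $s\ne s'$ would force the edge $x_{r1}x_{r's'}$ by (ii), which is impossible.

Hence the sets $M_{1s}=P_s$ and $M_{rs}=\{x_{rs}\}$, $r\ge2$, form a grid. Add vertices to its cells for as long as it remains a grid. Since $C$ is a maximal clique of $G$, each $P_s$ remains a cell clique. The resulting grid is full, so $\mathcal D$ is regular, a contradiction. ∎

We next find an insertion that can be undone.

**Lemma 13.** *If $G$ is not clique simplicial, then it is obtained from some graph $G'$ either by inserting $L(K_{n,n})$ with $n\ge3$, or by inserting $K_2$ on two cells neither of which is a clique.*

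*Proof.* Suppose first that some maximal clique has a division. By Proposition 12, $G$ has a full grid. Let $G'$ arise by deleting all edges between different cells. By Proposition 12 and Lemma 11(3), every cell clique contains a vertex with no external neighbor. So the cells are anchored in $G'$. Lemma 10(3) gives the remaining condition for an insertion.

Assume now that there are no divisions. A non-simplicial maximal clique $C_0$ is the union of its traces. By Corollary 8(1), two traces have union $C_0$, since otherwise the maximal traces would form a division. Let $x,y$ be vertices with these traces. They are adjacent by Fact 5. Thus they lie in different components of the complement of $G[C_0\cup\{x,y\}]$, and both components have at least two vertices.

Choose a maximal set $Q\supseteq C_0\cup\{x,y\}$ such that $x$ and $y$ lie in different components of the complement of $G[Q]$. Let $U$ and $U'$ be the vertex sets of these components, and call the vertices outside $Q$ external. By maximality, no external vertex is complete to $U$ or to $U'$.

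The graphs $G[U]$ and $G[U']$ lie in neighborhoods, so they are $P_4$-free. Their complements are connected, so they are disconnected. Also, the maximal cliques of $G[Q]$ are the unions of a maximal clique from each of $G[U]$, $G[U']$ and, if it is nonempty, $G[Q\setminus(U\cup U')]$. We prove four statements. The last three also hold with $U'$ in place of $U$.

(a) *Every maximal clique of $G[Q]$ is maximal in $G$.*

Let $C,C^*$ be maximal cliques of $G[Q]$ with $C\cap U'=C^*\cap U'=K'$, where $C$ is maximal in $G$. Suppose that a vertex $w$, necessarily external, is complete to $C^*$. Let $W$ be the component of $G[U']$ containing $K'$. Every $z\in U'\setminus V(W)$ has trace $C\setminus K'$ on $C$, so it is adjacent to $w$ by Fact 5. Since $w$ is not complete to $U'$, there is an edge $ab$ of $W$ with $w$ adjacent to $b$ but not to $a$. Then $(a,b,w,z)$ is an induced path in the neighborhood of a vertex of $C^*\cap U$, a contradiction.

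So $C^*$ is maximal in $G$. The same holds when $C\cap U=C^*\cap U$. Every maximal clique of $G[Q]$ is reached from $C_0$ in two such steps.

(b) *No external vertex $w$ is complete to a maximal clique $K$ of $G[U]$.*

Otherwise, extend $K$ to a maximal clique of $G[Q]$. By (a) and Fact 5, $w$ is complete to every component of $G[U]$ not containing $K$. Repeating this with a maximal clique of one of those components shows that $w$ is complete to $U$, a contradiction.

(c) *No external vertex $w$ has neighbors in both $U$ and $Q\setminus U$.*

Otherwise, let $C$ be a maximal clique of $G[Q]$ containing two such neighbors. The set $C\setminus U$ is a trace, since $G[U]$ is disconnected. The trace $T_C(w)$ meets it and is not contained in it. By Corollary 8(1), $T_C(w)$ contains $C\setminus U$ or $C\cap U$. This contradicts (b) for $U'$ or for $U$.

(d) *Every maximal clique $K$ of $G[U]$ contains a vertex with no external neighbor.*

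Otherwise, extend $K$ to a maximal clique $C$ of $G[Q]$. By (b), (c), and Corollary 8(3), traces of external vertices partition $K$ into at least two parts. With $C\setminus U$ they form a division, a contradiction.

Delete all edges between $U$ and $Q\setminus U$. Both sets become anchored by (d), because every maximal clique of $G[Q\setminus U]$ contains a maximal clique of $G[U']$. Neither set is a clique. By (c), restoring the edges is an insertion of $K_2$. ∎

**Lemma 14.** *If $G$ is obtained from $G'$ by an insertion, then $G'$ is gem-free and CIS.*

*Proof.* No neighborhood in $G'$ meets two adjacent cells. So it induces the same graph in $G'$ as in $G$, and $G'$ is gem-free.

Suppose that, in $G'$, a maximal clique $D$ is dominated by a stable set $S$, chosen minimal.

Assume first that $D$ lies in a cell $M$. By minimality, $S$ meets no other cell, so it is stable in $G$. The clique $D$ contains an anchor, so $S$ contains a vertex $s\in M$. Let $C\supseteq D$ be a maximal clique of $G$. The vertices of $C\setminus D$ lie outside $M$ and are adjacent to the anchor. Hence they lie in cells adjacent to $M$ and are adjacent to $s$. Thus $S$ dominates $C$ in $G$, a contradiction.

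So $D$ contains a vertex lying in no cell. We note the following.

(†) *If $v\notin D$ has a $G'$-neighbor $d'\in D$, then no new edge joins $v$ to $D$.*

Indeed, if $vd$ were such an edge, then $d'$ would have $G'$-neighbors $v$ and $d$ in adjacent cells.

A vertex complete to $D$ in $G$ has a $G'$-neighbor in $D$, so (†) shows that $D$ is maximal in $G$. It also shows that the vertices $s_1,\dots,s_k$ of $S$ have the same traces $P_1,\dots,P_k$ on $D$ in both graphs. By Corollary 8(2) in $G'$, these traces partition $D$, and $k\ge2$.

Since $G$ is CIS, $S$ is not stable in $G$. Say that $s_1s_2$ is a new edge, and let $M$ be the cell containing $s_1$. Applying (†) to $s_2$ and to $s_1$ shows that $D$ misses $M$ and all cells adjacent to $M$. Let $w$ be an anchor in a maximal clique of $G'[M]$ containing $s_1$. From now on we work in $G$. The vertex $w$ lies outside $D$ and has no neighbor in $D$. In particular $w\ne s_1$, so $w$ is adjacent to both $s_1$ and $s_2$.

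If $k\ge3$, then by Proposition 12 the division $\{P_1,\dots,P_k\}$ arises from a full grid. By $(*)$, $w$ is external to that grid, while the adjacent vertices $s_1,s_2$ lie in different cells of it. This contradicts Lemma 10(3).

If $k=2$, let $B$ be a maximal clique of $G[A_D(P_1)]$ containing $s_1$. By Fact 5, $s_2$ is complete to $B$, so its trace on the maximal clique $P_1\cup B$ is $B$. The trace of $w$ on this clique is a nonempty subset of $B$, so it equals $B$ by Lemma 7(2). Now $w$ and a vertex of $P_2$ are non-adjacent and dominate $P_1\cup B$, contrary to Fact 5. ∎

**Theorem 1 (restated).** *A locally bull-free graph is CIS if and only if it can be obtained from a clique simplicial graph by a (possibly empty) sequence of insertions of $K_2$ and of graphs $L(K_{n,n})$ with $n\ge3$.*

*Proof.* Every graph so obtained is CIS by Lemma 9. Conversely, a locally bull-free CIS graph is gem-free by Lemma 6. If it is not clique simplicial, Lemmas 13 and 14 show that it arises by one of the stated insertions from a gem-free CIS graph with fewer edges. Induction completes the proof. ∎

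## 4 Consequences

### 4.1 Dart-free CIS graphs and their cliques and stable sets

**Theorem 2 (restated).** *A connected dart-free graph is CIS if and only if it is clique simplicial, or it is obtained by substituting complete graphs for the vertices of a complete multipartite graph or of $L(K_{n,n})$, $n\ge3$. Every dart-free CIS graph $G$ satisfies $\alpha(G)\,\omega(G)\ge|V(G)|$.*

*Proof.* The listed graphs are CIS by Lemma 9, since complete multipartite graphs are $P_4$-free.

Let $G$ be a connected dart-free CIS graph that is not clique simplicial. It is gem-free by Lemma 6, so we may take an insertion as in Lemma 13. For each cell $M$, the cells adjacent to $M$ contain two non-adjacent vertices $y,z$. Suppose that $u\in M$ has a neighbor $x$ in no cell. Let $w$ be an anchor in a maximal clique of $G[M]$ containing $u$. Then $w\neq u$, and $\{y,w,z,x\}$ induces $P_3+K_1$ in $N(u)$, giving a dart. Since $G$ is connected, the cells therefore cover $V(G)$.

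Suppose that $L(K_{n,n})$ was inserted. If $a,a'\in M_{11}$ were non-adjacent, they would form a dart with one vertex from each of $M_{12}$, $M_{13}$, and $M_{22}$. By symmetry, all cells are cliques.

Suppose that $K_2$ was inserted. Then the complement of $G$ is disconnected. If $U$ is the vertex set of one of its components, then $G[U]$ lies in a neighborhood, so it is $P_4$-free and $(P_3+K_1)$-free. It is thus a single vertex or a disconnected graph with no induced $P_3$. In either case it is a disjoint union of complete graphs, as required.

The inequality need only be checked on components. For a clique simplicial graph, one simplicial vertex from each maximal clique gives a stable set, and the inequality follows as in [5]. The other listed graphs are $P_4$-free or are line graphs of bipartite multigraphs. They are perfect, so their vertex sets are unions of $\omega(G)$ stable sets. ∎

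To recover the theorem of [5], consider a diamond-free graph on this list that is not clique simplicial. In the multipartite case, at least two parts have more than one vertex, so a third part would create a diamond. In both cases, substituting a complete graph with more than one vertex would create a diamond. Only $K_{m,n}$ with $m,n\ge2$ and $L(K_{n,n})$ remain.

### 4.2 Testing the CIS property in the class of locally bull-free graphs

The following observation lets us examine just one maximal clique per edge. It is in the spirit of the work of Anbeek et al. [2] on the triangle condition, and we do not claim it as new.

**Lemma 15.** *A gem-free graph is CIS if and only if each of its edges lies in a strong clique.*

*Proof.* Necessity is clear. Suppose that a maximal clique $C$ and a maximal stable set $S$ are disjoint. By Lemma 7(1), the maximal traces of vertices of $S$ partition $C$ into at least two parts. Take $u,v$ in different parts. No vertex of $S$ is adjacent to both, so no clique containing the edge $uv$ meets $S$. ∎

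**Theorem 3 (restated).** *Whether a locally bull-free graph $G=(V,E)$ is CIS can be decided in time $O(|V|^3|E|)$.*

*Proof.* We may assume $E\neq\emptyset$. Reject if $G$ has an induced gem. Otherwise, extend each edge to one maximal clique $C$ and do the following.

1. Reject if two non-adjacent vertices dominate $C$.
2. For each trace $P$ on $C$, consider the traces properly contained in $C\setminus P$. If they cover $C\setminus P$, then by Corollary 8(3) their maximal members form with $P$ a division $\mathcal D_P=\{P_1,\dots,P_k\}$. In that case perform two tests.
   - (a) Reject if some $P_i$ is a union of traces properly contained in it.
   - (b) Let $R$ be the graph on $A_C(P_1)\cup\dots\cup A_C(P_k)$ formed by the edges of $G$ between different sets $A_C(P_i)$. Reject unless $R$ has exactly $k-1$ components and, within each component, any two vertices from different sets are adjacent.

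Accept if no rejection occurs.

Suppose that $G$ is CIS. It passes the gem test and step 1 by Lemma 6 and Fact 5. By Proposition 12, each $\mathcal D_P$ arises from the first row of a full grid. By $(*)$, a trace properly contained in a part belongs to an external vertex. So test (a) is passed, by Lemma 11(3) and Proposition 12. Again by $(*)$, $A_C(P_i)$ is the union of the cells of column $i$ outside row 1. The components of $R$ are thus rows $2,\dots,k$, and test (b) is passed.

Conversely, suppose that the algorithm accepts and that one of the chosen cliques $C$ is dominated by a minimal stable set $S$. By Corollary 8(2) and step 1, the traces of $S$ form a division. If $P$ is one of its parts, this division refines $\mathcal D_P$, and by test (a) it equals $\mathcal D_P$. So $S$ has a vertex in each of the $k$ sets $A_C(P_i)$. By test (b), two of these vertices are adjacent, a contradiction. Hence all chosen cliques are strong, and $G$ is CIS by Lemma 15.

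The gem test examines each edge together with three further vertices. There are $|E|$ chosen cliques, each with at most $|V|$ traces. Step 1 takes $O(|V|^3)$ time per clique. Store the traces as incidence vectors, sorted by decreasing size. Then finding $\mathcal D_P$ and performing both tests takes $O(|V|^2)$ time per trace $P$. The bound follows. ∎

By Lemma 15, the same algorithm decides whether every edge of a gem-free graph lies in a strong clique.

### 4.3 Testing the CIS property in classes of $F$-free graphs

Polynomial-time recognition of $F$-free CIS graphs was established in [5] for all $F$ on at most four vertices. The CIS property is invariant under complementation, so Theorem 3 gives further cases.

**Corollary 16.** *If $F$ or its complement is an induced subgraph of $B^+$, then the CIS property of $F$-free graphs can be tested in polynomial time.*

This covers the gem, the dart, the paw with a universal vertex added, the six-vertex graph $B^+$, and their complements.

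## 5 Negative results

The inequality in Theorem 2 does not extend to gem-free graphs. Alcón et al. [1, Section 5] constructed CIS graphs with $|V(G)|/(\alpha(G)\omega(G))$ unbounded. They glue a triangle to each edge of a triangle-free Ramsey graph and then substitute disjoint unions of complete graphs. All neighborhoods in these graphs are $P_4$-free.

Theorem 4 uses the same two ingredients, simplicial vertices and substitution. The new point is to iterate, so that the simplicial vertices cost only a constant factor.

**Theorem 4 (restated).** *For every $\varepsilon>0$ there are arbitrarily large CIS graphs $G$ with $\max\{\alpha(G),\omega(G)\}<|V(G)|^\varepsilon$.*

*Proof.* Choose $N\ge4$ with $t:=2\log_2N<N^\varepsilon$. By Erdős [8], there is an $N$-vertex graph $F$ with $\alpha(F),\omega(F)\le t$. Let $q$ be its number of maximal cliques. For each maximal clique $K$ of $F$, add a vertex with neighborhood $K$. The resulting graph $F^*$ is clique simplicial.

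Let $G_0=K_1$. Obtain $G_{j+1}$ from $F^*$ by substituting a copy of $G_j$ for each vertex of $F$, leaving the $q$ added vertices unchanged. By Lemma 9, every $G_j$ is CIS, and clearly $|V(G_j)|\ge N^j$.

Put $\mu_j=\max\{\alpha(G_j),\omega(G_j)\}$. A clique or stable set of $G_{j+1}$ meets at most $t$ copies of $G_j$, so $\mu_{j+1}\le t\mu_j+q$. Since $t\ge2$, this gives $\mu_{j+1}+q\le t(\mu_j+q)$. Hence, for all sufficiently large $j$,
$$\mu_j\le(q+1)t^j<N^{\varepsilon j}\le|V(G_j)|^\varepsilon.\qquad∎$$

## 6 Conclusion

Clique simplicial graphs, $K_2$, and the graphs $L(K_{n,n})$ generate all locally bull-free CIS graphs under insertion, and these graphs can be recognized in polynomial time. Our algorithm is slower than the linear-time algorithm of [5] for diamond-free graphs, and we have not tried to optimize it. In view of [10], it would be interesting to determine all graphs $F$ for which the CIS property of $F$-free graphs can be tested in polynomial time. The 4-wheel is a natural next case.
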